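\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Frob}{\mathsf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Can}{\mathsf{C}}
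\newcommand{\et}{\textnormal{\'et}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title[Eigenvalues and semisimplicity of rational self-maps]{Eigenvalues and semisimplicity of rational self-maps in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field of characteristic $p$, and let $f$ be a separable dominant rational self-map of $X$ of degree $d$. We prove that $f^*$ is semisimple on the Witt vector cohomology $H^n(X,W\mathcal{O}_X)_{\mathbf{Q}}$, and that its eigenvalues on the unit-root part are Weil $d$-numbers. Over $\overline{\mathbf{F}}_p$, both conclusions hold on the ordinary part of the middle $\ell$-adic cohomology. It follows that the birational automorphism group acts on the unit-root and ordinary parts through finite groups. This is an analog, in every dimension, of the Deligne--Nakamura--Ueno finiteness theorem over $\mathbf{C}$ and of a theorem of Esnault and Srinivas on surfaces. The proof is unconditional and uses neither classification nor lifting.
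\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semisimplicity and Weil numbers}

Let $f$ be a dominant rational self-map of degree $d$ of a smooth complex projective variety $X$ of dimension $n$. Pullback by $f$ multiplies the $L^2$-norm of a holomorphic $n$-form by $\sqrt d$. So $f^*$ is diagonalizable on $H^{n,0}(X)$, with eigenvalues of modulus $\sqrt d$. Together with integrality, this shows that the group $\Bir(X)$ of birational self-maps acts on $H^{n,0}(X)$ through a finite group, a case of the theorem of Deligne, Nakamura and Ueno \cite[Theorem~14.10]{Ueno}.

In positive characteristic there is no such norm. The standard conjectures predict analogous statements, but semisimplicity has been particularly hard to reach, because trace formulas do not detect Jordan blocks. We prove it for separable maps in all dimensions.

Fix an algebraically closed field $\bk$ of characteristic $p>0$. The counterpart of $H^{0,n}$ is $H^n(X,W\cO_X)_\bQ$, the part of crystalline cohomology of slope less than $1$. A rational map acts on it through its graph.

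\begin{theorem}\label{thm:A}
Let $f$ be a separable dominant rational self-map of a smooth projective variety $X$ of dimension $n$ over $\bk$. Then $f^*$ is semisimple on $H^n(X,W\cO_X)_\bQ$.
\end{theorem}

A \emph{Weil $d$-number} is an algebraic integer all of whose complex conjugates have modulus $\sqrt d$. We call an algebraic integer \emph{ordinary} if one of its conjugates is a $p$-adic unit. For $\bk=\Fbar$ and a prime $\ell\ne p$, let
\[
H^n_{\ord}(X,\bQ_\ell)\subseteq H^n_{\et}(X,\bQ_\ell)
\]
be the sum of the generalized eigenspaces of Frobenius for its ordinary eigenvalues. It does not depend on the finite field of definition.

\begin{theorem}\label{thm:B}
Let $X$ and $f$ be as in Theorem~\ref{thm:A}, and let $d=\deg f$. Then $f^*$ is semisimple, and all its eigenvalues are Weil $d$-numbers, on each of the following spaces:
\begin{enumerate}[\rm(1)]
\item the unit-root cohomology $H^n_{\et}(X,\bQ_p)$;
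\item the ordinary part $H^n_{\ord}(X,\bQ_\ell)$, for every $\ell\neq p$, when $\bk=\Fbar$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that the absolute Frobenius is bijective on $H^n(X,\cO_X)$. Then $H^n(X,W\cO_X)_\bQ$ has slope zero, so (1) describes all of it. If moreover $X$ is defined over $\bF_q$, then the space in (2) accounts for every Frobenius eigenvalue on $H^n$ which is not divisible by $q$. By the generalized Tate conjecture, it should then be all of $H^n$ modulo the classes supported on divisors.
\end{remark}

\begin{corollary}\label{cor:A}
For every smooth projective variety $X$ of dimension $n$ over $\bk$, the group $\Bir(X)$ acts through a finite group on each of the spaces in Theorem~\ref{thm:B}. If $p>2$, a birational self-map which fixes every element of $H^0(X,\omega_X)$ acts trivially on $H^n_{\et}(X,\bQ_p)$.
\end{corollary}

\subsection{An application to algebraic dynamics}

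Write $\lambda_k(f)$ for the numerical dynamical degrees of $f$, so that $\lambda_n(f)=\deg f$. Fix an isomorphism $\iota\colon\Qbar_\ell\simeq\bC$ and use it to measure operators on $\ell$-adic cohomology. Truong \cite{Truong} conjectured that the norm of $(f^m)^*$ on $H^{2k}_{\et}(X,\bQ_\ell)$ has exponential growth rate $\lambda_k(f)$. For endomorphisms of abelian varieties, Hu \cite{Hu} proved this conjecture, a finer comparison of norms, and a parity theorem for eigenvalues. We obtain the exact order of growth and the parity on $H^n_{\ord}$, for any variety.

\begin{corollary}\label{cor:B}
Let $X$ and $f$ be as in Theorem~\ref{thm:A}, with $n\geq1$.
\begin{enumerate}[\rm(1)]
\item If $\bk=\Fbar$ and $H^n_{\ord}(X,\bQ_\ell)\neq0$, there is $C>0$ such that for all $m\ge1$,
\[
C^{-1}\lambda_n(f)^{m/2}\le\big\|(f^m)^*|_{H^n_{\ord}(X,\bQ_\ell)}\big\|_\iota\le C\lambda_n(f)^{m/2}.
\]
\item If $\bk=\Fbar$, the characteristic polynomial of $f^*$ on $H^n_{\ord}(X,\bQ_\ell)$ has the form $A(t)\overline{A}(t)$ with $A\in\bC[t]$.
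\item If $f$ is a morphism with $\lambda_k(f)=a^k$ for all $k$, for instance a polarized endomorphism, then $f^*$ is semisimple on $H^n(X,W\cO_X)_\bQ$ with eigenvalues of modulus $a^{n/2}$. An automorphism whose dynamical degrees all equal $1$ has finite order on this space.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rmk:history}
We compare these statements with earlier work.
\begin{enumerate}[(1)]
\item Esnault and Srinivas \cite{ES} proved that an automorphism of a surface has finite order on the transcendental part of $H^2_{\et}$. Their proof uses the classification of surfaces, Tate's theorem on abelian varieties, and the lifting of K3 surfaces. Corollary~\ref{cor:A} extends the ordinary part of their theorem to birational maps in every dimension. For surfaces, their theorem also covers the classes which are not ordinary.
\item Xie \cite{Xie} proved Truong's conjecture for all surjective endomorphisms. As a consequence he determined the moduli of the eigenvalues of polarized endomorphisms, as in Serre's theorem over $\bC$ \cite{Serre}. Hu \cite{Hu25} deduced parity results for polarized endomorphisms. These results concern the spectra of morphisms and leave the Jordan form open. Semisimplicity for polarized endomorphisms is \cite[Conjecture~1.5]{HT}, where it is recorded as known for curves and abelian varieties. Corollary~\ref{cor:B}(3) proves its crystalline analog for separable maps, in the middle degree and in slopes less than $1$.
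\end{enumerate}
\end{remark}

\begin{remark}
Our results fall short of the full conjectures in three ways. We do not prove Truong's conjecture for rational maps on the whole of cohomology. For a general rational map, we do not determine the moduli of the eigenvalues in slopes strictly between $0$ and $1$. Finally, separability is needed in our proof: without it, the theorems would include the semisimplicity of Frobenius on these spaces.

On the other hand, some restriction on the degree and on the slope is necessary. For an ordinary elliptic curve $E$, the automorphism $(x,y)\mapsto(x+y,y)$ of $E\times E$ has nontrivial Jordan blocks both on $H^1_{\et}(E\times E,\bQ_p)$ and on the divisor classes in $H^2$.
\end{remark}

The proof rests on a dichotomy. The Witt vector cohomology of a function field contains a canonical lattice, which determines a finite-dimensional $f^*$-stable space of $n$-forms. If this space has dimension at least two, an iterate of $f$ preserves a nonconstant rational function, and we use induction on the fibers. Otherwise the isocrystal is zero or simple. Then Schur's lemma gives semisimplicity, and Deligne's theorem gives the moduli of the eigenvalues on the ordinary part.

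Several ingredients have precedents. Taking ratios of canonical forms is classical \cite{Ueno}. The Leray spectral sequence of an invariant fibration, and the CM field generated by Frobenius, appear in the treatment of elliptic and abelian surfaces in \cite{ES}. The birational nature of the slope $<1$ part is developed in \cite{BBE,CR}.

\section{Preliminaries on the cohomology of function fields}

The fibers in the induction may be singular, so we work with function fields throughout.

\begin{notation}
Varieties are integral. We use the following symbols.
\begin{center}
\begin{tabular}{p{1.9cm}p{11.5cm}}
$K$ & a finitely generated extension of $\bk$ of transcendence degree $n$\\
$f$ & a dominant rational self-map of a model of $K$, that is, a $\bk$-embedding $f^*\colon K\to K$\\
$W$ & the ring of Witt vectors of $\bk$\\
$\varphi$, $V$ & the Frobenius and Verschiebung operators on Witt vector cohomology\\
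$\Frob$ & for $\bk=\Fbar$, the Frobenius endomorphism relative to a finite field $\bF_q$ over which all data at hand are defined
\end{tabular}
\end{center}
\end{notation}

By de Jong \cite[Theorem~7.3]{dJ}, there is a smooth projective variety $Y$ with a faithful action of a finite group $G$ such that $\bk(Y)^G$ is a finite purely inseparable extension of $K$. We call $(Y,G)$ a \emph{Galois alteration} of $K$. We write $\pi$ for the rational map from $Y$ to a model of $K$, and $e=|G|^{-1}\sum_{g\in G}g^*$.

For any $N\geq1$, there are a smooth projective variety $Y'$ and generically finite surjective morphisms
\begin{equation}\label{eq:bj}
b_0,\dots,b_N\colon Y'\to Y\quad\text{with}\quad \pi\circ b_j=f^j\circ\pi\circ b_0 .
\end{equation}
To construct them, extend each $(f^j)^*$ to an embedding of $\bk(Y)$ into its algebraic closure, taking the identity for $j=0$. Then take a model of the compositum on which all the resulting maps are morphisms, and apply de Jong's theorem again.

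We recall the following facts from \cite[Chapter~II]{Illusie}. If $Y$ is smooth and projective, then $H^i(Y,W\cO_Y)$ modulo torsion is a free $W$-module of finite rank. Functorially in $Y$, the space $H^i(Y,W\cO_Y)_\bQ$ is the slope $<1$ part of $H^i_{\cris}(Y)_\bQ$, and $H^i_{\et}(Y,\bQ_p)\otimes W[1/p]$ is its slope zero part.

For the rest of this section let $\bk=\Fbar$. The symbol $H^\bullet_c$ denotes cohomology with compact supports in one of two theories: $\ell$-adic cohomology with $\ell\neq p$, or rigid cohomology with coefficients in $W[1/p]$. The latter agrees with crystalline cohomology on smooth projective varieties. In the rigid case, the slope of an eigenvalue $\alpha$ of $\Frob$ is $v_p(\alpha)/v_p(q)$.

\begin{theorem}\label{thm:facts}
Both theories have the following properties.
\begin{enumerate}[\rm(a)]
\item The groups $H^i_c$ are finite-dimensional, contravariant for proper maps and covariant for open immersions, and they fit into excision sequences. They are unchanged by finite universal homeomorphisms. For a torsor $U'\to U$ under a finite group $G$, one has $H^i_c(U)=H^i_c(U')^G$.
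\item The eigenvalues of $\Frob$ on $H^i_c(U)$ are algebraic integers of weight at most $i$. The weight is exactly $i$ if $U$ is smooth and projective. They are divisible by $q$ if $i>\dim U$.
\item If $Y$ is smooth and projective, the characteristic polynomial on $H^i(Y)$ of an algebraic correspondence with rational coefficients lies in $\bQ[t]$. It is the same for all $\ell$ and for rigid cohomology.
\item Let $h\colon Y\to B$ be a smooth projective morphism to a smooth affine curve. After shrinking $B$, there are coefficient objects $R^jh_*$ on $B$ (lisse sheaves, resp.\ overconvergent $F$-isocrystals), contravariant in $Y$, with fibers $H^j(Y_x)$. There are natural exact sequences
\[
0\to H^2_c(B,R^{j-1}h_*)\to H^{j+1}_c(Y)\to H^1_c(B,R^jh_*)\to0 .
\]
\item Coefficient objects on such a curve form an abelian category with exact fiber functors. For each object $\cE$ defined over $\bF_q$,
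\[
\det(1-t\Frob\mid H^1_c(B,\cE))=\det(1-t\Frob\mid H^2_c(B,\cE))\prod_x\det(1-t^{\deg x}\Frob_x\mid\cE_x)^{-1},
\]
where $x$ runs over the closed points of $B$ over $\bF_q$. Each eigenvalue on $H^2_c(B,\cE)$ has the form $q\beta$, where $\beta^{\deg x}$ is an eigenvalue of $\Frob_x$ on $\cE_x$.
\end{enumerate}
\end{theorem}

For the $\ell$-adic statements see \cite[\S\S1.4 and 3.3]{Deligne}. For the $p$-adic formalism, weights and trace formula see \cite{Abe,Kedlaya,ELS}. Part (c) is \cite[Theorem~2]{KM}, with crystalline cycle classes as in \cite{GM}. Part (b) also follows from (a), (c) and the smooth projective $\ell$-adic case, by alterations and induction on the dimension.

\begin{definition}
An eigenvalue of $\Frob$ is \emph{relevant} if it is ordinary, in the $\ell$-adic case, or if it has slope less than $1$, in the rigid case. For a variety $U$ of dimension $n$, let $T(U)\subseteq H^n_c(U)$ be the sum of the generalized eigenspaces for the relevant eigenvalues of weight $n$. We write $T_\ell$ or $T_{\cris}$ when the theory has to be specified.
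\end{definition}

An eigenvalue divisible by $q$ is never relevant. For smooth projective $X$ we have $T_\ell(X)=H^n_{\ord}(X,\bQ_\ell)$ and $T_{\cris}(X)=H^n(X,W\cO_X)_\bQ$.

\begin{lemma}\label{lem:T}
The space $T(U)$ depends only on $K=\bk(U)$; denote it by $T(K)$. Each finite extension $K\to K'$ induces an injection $T(K)\to T(K')$, compatibly with composition. For a Galois alteration $(Y,G)$ of $K$ one has $T(K)=T(Y)^G$.
\end{lemma}

\begin{proof}
Let $U'\subseteq U$ be a dense open subset with complement $Z$. In the exact sequence
\[
H^{n-1}_c(Z)\to H^n_c(U')\to H^n_c(U)\to H^n_c(Z),
\]
the first term has weights less than $n$, and the eigenvalues on the last are divisible by $q$. Hence $T(U')=T(U)$.

A finite extension of $K$ is represented by a finite morphism of small open models, which defines the pullback. Suppose that a finite group $G$ acts faithfully on $K'$, with $K'^G$ purely inseparable over $K$. Then the morphism can be taken to be a $G$-torsor followed by a universal homeomorphism, and so $T(K)=T(K')^G$. Every finite extension of $K$ is contained in one of this kind, so all pullbacks are injective.
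\end{proof}

Thus $f^*$ is an automorphism of $T(K)$, and $(f^j)^*=(f^*)^j$ on this space. In the notation of \eqref{eq:bj}, every $v\in T(K)\subseteq H^n(Y)$ satisfies
\begin{equation}\label{eq:corr}
b_j^*v=b_0^*\big((f^*)^jv\big),\qquad\text{and so}\qquad (f^*)^jv=\frac{1}{\deg b_0}\,b_{0*}b_j^*v .
\end{equation}
In particular the eigenvalues of $f^*$ are algebraic. If $K$ has a smooth projective model $X$, then \eqref{eq:corr} with $Y=X$ shows that $f^*$ is the usual action of the graph of $f$.

\section{Proof of Theorem~\ref{thm:A}}

\subsection{A lattice and a space of forms}

In this subsection $\bk$ is any algebraically closed field of characteristic $p$. Let $X$ be a normal projective model of $K$. Let $N_X\subseteq H^n(X,W\cO_X)$ consist of the classes which become torsion on some alteration of $X$, and put
\[
M(K)=H^n(X,W\cO_X)/N_X .
\]
The operators $\varphi$ and $V$ act on this $W$-module.

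We use Serre duality in the form $H^n(X,\cO_X)^\vee=H^0(X,\omega_X)\subseteq\Omega^n_{K/\bk}$, together with two standard compatibilities \cite{Lipman}. For a birational morphism of normal projective varieties, the dual of the pullback on $H^n(\cO)$ is an inclusion of subspaces of $\Omega^n_{K/\bk}$. For a finite separable morphism $u$, the dual of the trace on $H^n(\cO)$ is the pullback of forms; this is the identity $\Tr(a\,u^*\omega)=\Tr(a)\,\omega$.

\begin{lemma}\label{lem:M}
The module $M(K)$ is independent of $X$, functorial for finite extensions of $K$, and free of finite rank over $W$. For a Galois alteration $(Y,G)$ one has
\[
M(K)_\bQ=H^n(Y,W\cO_Y)_\bQ^G .
\]
In particular, $M(K)_\bQ=T_{\cris}(K)$ when $\bk=\Fbar$.
\end{lemma}

\begin{proof}
Let $X'\to X$ be a birational morphism of normal projective models. By duality, $H^n(X,\cO_X)\to H^n(X',\cO_{X'})$ is surjective. Since $H^n$ is right exact, induction on $r$ gives surjectivity for $W_r\cO$. These groups have finite length, so surjectivity passes to the limit $W\cO$. As $N_X$ is the preimage of $N_{X'}$, the two models give the same module. Functoriality follows by normalizing $X$ in a finite extension.

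Put $Z=Y/G$ and choose $r$ with $\bk(Z)^{p^r}\subseteq K$. Take for $X$ the normalization in $K$ of the Frobenius twist $Z^{(p^r)}$. Then there are finite morphisms
\[
Y\to Z\to X\to Z^{(p^r)} .
\]
Any alteration of $X$ is dominated by a smooth projective alteration of $Y$. Pullback to the latter is injective on the rational crystalline cohomology of $Y$. Hence $M(K)$ embeds into $H^n(Y,W\cO_Y)$ modulo torsion, and is free of finite rank.

Its image is fixed by $G$. Conversely, the sheaf $W\cO_Z$ consists of the $G$-invariant sections of $W\cO_Y$, so $\sum_g g^*$ factors through $H^n(Z,W\cO_Z)$. Since $\varphi V=p$, the cokernel of the pullback along $Z\to Z^{(p^r)}$ is killed by $p^r$. Thus every $G$-invariant rational class comes from $X$.
\end{proof}

If $X$ is smooth, the action of $f^*$ on $M(K)_\bQ=H^n(X,W\cO_X)_\bQ$ satisfies \eqref{eq:corr}. It is therefore the action of the graph, over any $\bk$.

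The exact sequence $0\to W\cO_X\xrightarrow{V}W\cO_X\to\cO_X\to0$ shows that $M(K)/VM(K)$ is a quotient of $H^n(X,\cO_X)$. Its dual is a finite-dimensional space of forms
\[
\Can(K)=\big(M(K)/VM(K)\big)^\vee\subseteq\Omega^n_{K/\bk},
\]
which does not depend on $X$.

\begin{lemma}\label{lem:forms}
\begin{enumerate}[\rm(1)]
\item If $\dim\Can(K)\le1$, then the isocrystal $M(K)_\bQ$ is zero or simple.
\item If $f$ is separable, the pullback of forms by $f$ is an automorphism of $\Can(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $V=p\varphi^{-1}$, the length of $M(K)/VM(K)$ is $\sum(1-s)$, where $s$ runs over the slopes of $M(K)_\bQ$ with multiplicity. A simple summand of slope $a/b<1$, written in lowest terms, has rank $b$. It contributes $b-a\ge1$ to the sum.

(2) Let $u\colon X'\to X$ be the normalization of $X$ in the extension $f^*\colon K\to K$. Then $X'$ is again a model of $K$, and $u$ represents $f$. Let $X''\to X$ be the normalization in a Galois closure. Summing the pullbacks along all $X$-morphisms $\sigma\colon X''\to X'$ defines a trace
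\[
\Tr\colon u_*W\cO_{X'}\to W\cO_X,
\]
because the Galois-invariant sections of $W\cO_{X''}$ are those of $W\cO_X$. This map commutes with $V$ and reduces to the field trace on $u_*\cO_{X'}$.

If $x\in N_{X'}$, then each $\sigma^*x$ lies in $N_{X''}$, and so $\Tr(x)\in N_X$. Thus $\Tr$ induces an endomorphism of $M(K)$, and of $M(K)/VM(K)$. Its dual is the pullback of forms, which therefore preserves $\Can(K)$. It is injective because $f$ is separable.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Let $\bk=\Fbar$ and let $f$ be separable. Then at least one of the following holds.
\begin{enumerate}[\rm(i)]
\item The isocrystal $T_{\cris}(K)$ is zero or simple.
\item An iterate of $f^*$ is the identity on a subfield $K_0\subseteq K$ which has transcendence degree one over $\bk$ and is algebraically closed in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (i) fails, there are $\bk$-linearly independent forms $\omega_1,\omega_2\in\Can(K)$. An invertible matrix over $\Fbar$ has finite order, so an iterate of $f$ fixes both forms. It then fixes the nonconstant function $z=\omega_1/\omega_2$. Let $K_0$ be the algebraic closure of $\bk(z)$ in $K$. The iterate restricts to a $\bk(z)$-endomorphism of the finite extension $K_0$, and such an endomorphism has finite order.
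\end{proof}

\subsection{Passing to the fibers}

In this subsection $\bk=\Fbar$, and either cohomology theory is allowed.

\begin{lemma}\label{lem:curve}
Let $\cI$ be a coefficient object on a smooth affine curve $B$. Suppose that at every closed point the Frobenius eigenvalues on $\cI$ are algebraic integers which are not relevant. Then $H^1_c(B,\cI)$ has no relevant eigenvalue.
\end{lemma}

\begin{proof}
Put $D(t)=\det(1-t\Frob\mid H^1_c(B,\cI))$ and apply Theorem~\ref{thm:facts}(e). The eigenvalues on $H^2_c(B,\cI)$ are divisible by $q$.

In the rigid case, the eigenvalues at a point $x$ are $p$-adically divisible by $q^{\deg x}$. So $D(t/q)$ has $p$-adically integral coefficients and constant term $1$. Its reciprocal roots are then integral, which means that all slopes are at least $1$.

In the $\ell$-adic case, fix any prime of $\Qbar$ above $p$. All local eigenvalues lie in this prime. So $D(t)$ has integral coefficients and is congruent to $1$ modulo the prime, and its reciprocal roots lie in the prime. As the prime was arbitrary, none of them is ordinary.
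\end{proof}

\begin{proposition}\label{prop:fibers}
Let $f$ be separable of degree $d$, and suppose that $f^*$ is the identity on a subfield $K_0$ as in Proposition~\ref{prop:dichotomy}(ii). Let $\Sigma\subseteq\Qbar$ be a Galois-stable subset. Assume that, for every function field $K_1$ of transcendence degree $n-1$, each separable self-map of degree $d$ acts semisimply on $T(K_1)$ with eigenvalues in $\Sigma$. Then $f^*$ is semisimple on $T(K)$ with eigenvalues in $\Sigma$.
\end{proposition}

\begin{proof}
Put $m=n-1$. By Mac Lane's theorem \cite[Lemma~7.2]{Badescu}, $K$ is separable over $K_0$, hence regular. For a finite extension $K_0'/K_0$, the map $f$ therefore extends to a separable self-map of degree $d$ of the field $K\otimes_{K_0}K_0'$. By Lemma~\ref{lem:T} it suffices to treat this extended map. So we may enlarge $K_0$ by finite extensions freely.

\emph{Step 1: the families.}
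Apply de Jong's theorem and \eqref{eq:bj} to the geometric generic fiber over $K_0$. Take $N\geq 1$ to be at least the $m$-th Betti number of the Galois alteration. After enlarging $K_0$ and spreading out over a smooth affine curve $B$ with function field $K_0$, we obtain:
\begin{itemize}
\item a model $X\to B$ of $K$ with integral fibers, on each of which $f$ induces a separable dominant rational self-map $f_x$ of degree $d$;
\item smooth projective families $h\colon Y\to B$ and $h'\colon Y'\to B$ of relative dimension $m$ with connected fibers, and an action of a finite group $G$ on $Y$ over $B$;
\item a rational map $\pi\colon Y\ratmap X$ over $B$ which, on open subsets meeting all fibers, is a $G$-torsor followed by a finite universal homeomorphism;
\item surjective $B$-morphisms $b_0,\dots,b_N\colon Y'\to Y$ with $\pi b_j=f^j\pi b_0$, an identity which also holds on every fiber.
\end{itemize}
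For a closed point $x\in B$, write $K_x$ for the function field of $X_x$. Then $T(K_x)=T(Y_x)^G$ and $T(K)=T(Y)^G$. The first identity of \eqref{eq:corr} holds both on the fibers and on the total spaces.

\emph{Step 2: one polynomial for all fibers.}
Consider the correspondence $c_x=(\deg b_0)^{-1}b_{0*}b_1^*e$ on $H^m(Y_x)$. In $\ell$-adic cohomology these operators are the fibers of an endomorphism of the lisse sheaf $R^mh_*\bQ_\ell$. So their characteristic polynomial does not depend on $x$. By Theorem~\ref{thm:facts}(c), it has rational coefficients and is the same in both theories.

Let $P(t)=\sum_jp_jt^j\in\bQ[t]$ be the product of the factors $t-\gamma$, taken over its distinct roots $\gamma$ which lie in $\Sigma$. Then $P$ is squarefree of degree at most $N$. The operator $c_x$ restricts to $f_x^*$ on $T(K_x)$. Our assumption therefore gives
\begin{equation}\label{eq:fiber}
P(f_x^*)=0\quad\text{on } T(K_x),\ \text{for every closed point }x\in B .
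\end{equation}

\emph{Step 3: the total space.}
Define a morphism of coefficient objects
\[
\psi=\sum_jp_j\,b_j^*e\colon R^mh_*\longrightarrow R^mh'_*,
\]
and let $\cI$ be its image. For $w\in T(Y_x)$, equations \eqref{eq:corr} and \eqref{eq:fiber} give
\[
\psi_x(w)=b_0^*P(f_x^*)\,ew=0 .
\]
So $\cI_x$ is a quotient of $H^m(Y_x)/T(Y_x)$. Since $H^m(Y_x)$ is pure of weight $m$, this quotient has no relevant eigenvalue. By Lemma~\ref{lem:curve}, neither has $H^1_c(B,\cI)$.

Now let $v\in T(K)\subseteq H^n_c(Y)$, and put
\[
v'=\sum_jp_j\,b_j^*ev=b_0^*P(f^*)v\in T(Y') .
\]
By the naturality in Theorem~\ref{thm:facts}(d), the image of $v'$ in $H^1_c(B,R^mh'_*)$ is obtained by applying $\psi$ to the image of $v$. This map commutes with Frobenius and factors through $H^1_c(B,\cI)$, so it kills the image of $v$. Hence $v'$ lies in $H^2_c(B,R^{m-1}h'_*)$. All eigenvalues there are divisible by $q$, and so $v'=0$.

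Finally, $b_0^*$ is injective on $T(Y)$ by Lemma~\ref{lem:T}. Thus $P(f^*)=0$ on $T(K)$. As $P$ is squarefree with roots in $\Sigma$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
First let $\bk=\Fbar$. We show by induction on $n$ that every separable $f$ acts semisimply on $T_{\cris}(K)$, for every function field $K$. The case $n=0$ is trivial. Since $f^*$ is invertible and the coefficient field has characteristic zero, we may replace $f$ by an iterate.

In case (i) of Proposition~\ref{prop:dichotomy}, we may assume that $T_{\cris}(K)$ is simple. Then $f^*$ lies in its endomorphism algebra, which is a finite-dimensional division algebra over $\bQ_p$. The minimal polynomial of $f^*$ over $\bQ_p$ is irreducible, so $f^*$ is semisimple. In case (ii), apply Proposition~\ref{prop:fibers} with $\Sigma=\Qbar$.

Now let $\bk$ be arbitrary. Choose a smooth projective alteration $b_0\colon Y'\to X$ such that $b_1=f\circ b_0$ is a morphism. The graph of $f$ acts by $c=(\deg b_0)^{-1}b_{0*}b_1^*$. Spread out these data over a smooth connected $\Fbar$-variety $S$, so that the original data are obtained from the generic fiber by field extension. After shrinking $S$, both families are smooth and projective, and each closed fiber carries a separable self-map of degree $\deg f$.

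Then $c$ is an endomorphism of the $F$-isocrystal on $S$ given by the $n$-th relative crystalline cohomology of the family of $X$. Its characteristic polynomial is constant and rational. Let $P$ be the squarefree part of this polynomial. By the case already treated, the image of $P(c)$ has slopes at least $1$ at all closed points of $S$. Its Newton polygon is constant on a dense open subset \cite[Theorem~2.3.1]{Katz}, so the slopes are at least $1$ at the generic point too. Hence $P(c)$ kills $H^n(X,W\cO_X)_\bQ$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

It remains to understand case (i) of the dichotomy in $\ell$-adic cohomology. Here the Riemann hypothesis for Frobenius supplies the positivity which comes from the $L^2$-norm over $\bC$.

\begin{lemma}\label{lem:simple}
Let $\bk=\Fbar$ and suppose that $T_{\cris}(K)$ is zero or simple. Then every dominant rational self-map $f$ of degree $d$ acts semisimply on $T_\ell(K)$, and its eigenvalues are Weil $d$-numbers.
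\end{lemma}

\begin{proof}
We may assume that $T_\ell(K)\neq0$. Let $(Y,G)$ be a Galois alteration of $K$. Applying Theorem~\ref{thm:facts}(c) to $\Frob e$, we see that $\Frob$ has the same characteristic polynomial $\chi\in\bQ[t]$ on $H^n(Y)^G$ in both theories.

A simple isocrystal of slope zero has rank one. So $\chi$ has at most one root which is a $p$-adic unit, counted with multiplicity. Each irreducible factor of $\chi$ with ordinary roots contributes such a root. Therefore the characteristic polynomial of $\Frob$ on $T_\ell(K)$ is irreducible over $\bQ$.

It follows that $E=\bQ[\Frob]\subseteq\operatorname{End}T_\ell(K)$ is a field, and that $T_\ell(K)$ is free of rank one over $E\otimes\bQ_\ell$. As $f^*$ commutes with $\Frob$, it is multiplication by an element $\gamma\in E\otimes\bQ_\ell$. In particular it is semisimple.

We next show that $\gamma$ is an algebraic integer of $E$. The eigenvalues of $\Frob$ in different degrees have different weights, and being ordinary is a Galois-invariant condition. So there is $Q\in\bQ[t]$ such that $eQ(\Frob)$ is the projector of $H^\bullet(Y)$ onto $T_\ell(K)$.

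For each $j\ge0$, choose morphisms as in \eqref{eq:bj}, and let $Z_j\subseteq Y\times Y$ be the image of $(b_0,b_j)$. Let $n_j$ be its degree over the first factor. The function field of $Z_j$ is generated by $\bk(Y)$ and a second copy of $\bk(Y)$, whose subfield $K$ is identified with $(f^j)^*K$. Hence $n_j\le[\bk(Y):K]$. By \eqref{eq:corr}, the correspondence $[Z_j]/n_j$ acts as $(f^*)^j$ on $T_\ell(K)$. The Lefschetz formula now gives
\[
\Tr_{E\otimes\bQ_\ell/\bQ_\ell}(\gamma^j\Frob^i)=\frac{(-1)^n}{n_j}\,\big([Z_j]\cdot\Xi_i\big),
\]
where $\Xi_i$ is the transpose of the cycle $\Frob^ieQ(\Frob)$. This cycle has rational coefficients and does not depend on $j$.

So these traces are rational. For $0\le i<[E:\bQ]$ and all $j\geq 0$, they have a common denominator. The trace form of $E$ is nondegenerate, so $\gamma\in E$ and $\bZ[\gamma]$ is contained in a lattice of $E$. Thus $\gamma$ is an algebraic integer.

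Finally, the set of ordinary Weil $q^n$-numbers is stable under $\alpha\mapsto q^n/\alpha=\overline\alpha$. By Poincar\'e duality on $Y$, the cup product is therefore nondegenerate on $T_\ell(K)$. The adjoint of $\Frob$ is $q^n\Frob^{-1}$. So the adjoint involution $x\mapsto x^\dagger$ preserves $E$, and it is complex conjugation under every embedding $E\to\bC$.

Since $\deg b_1=d\cdot\deg b_0$, equation \eqref{eq:corr} gives
\begin{equation}\label{eq:cup}
\langle f^*v,f^*w\rangle=d\,\langle v,w\rangle\qquad\text{for } v,w\in T_\ell(K).
\end{equation}
Hence $\gamma^\dagger\gamma=d$, and $\gamma$ is a Weil $d$-number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We prove (2) for $T_\ell(K)$ and all function fields $K$, by induction on $n$. The case $n=0$ is trivial. A number is a Weil $d$-number if and only if its $r$-th power is a Weil $d^r$-number, so we may replace $f$ by an iterate. In case (i) of Proposition~\ref{prop:dichotomy}, apply Lemma~\ref{lem:simple}. In case (ii), apply Proposition~\ref{prop:fibers}, with $\Sigma$ the set of Weil $d$-numbers.

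In (1), semisimplicity follows from Theorem~\ref{thm:A}, because $H^n_{\et}(X,\bQ_p)$ is the space of $\varphi$-invariants in $H^n(X,W\cO_X)_\bQ$. To find the eigenvalues, suppose first that $\bk=\Fbar$. Let $c$ be the graph of $f$, and choose $Q\in\bQ[t]$ so that $Q(\Frob)$ projects $H^n_{\et}(X,\bQ_\ell)$ onto its ordinary part. In crystalline cohomology, $Q(\Frob)$ is the identity on the slope zero part. So each eigenvalue of $f^*$ on $H^n_{\et}(X,\bQ_p)$ is a nonzero eigenvalue of $cQ(\Frob)$. By Theorem~\ref{thm:facts}(c), it is also an eigenvalue of $f^*$ on $H^n_{\ord}(X,\bQ_\ell)$, and hence a Weil $d$-number.

For arbitrary $\bk$, use the family over $S$ and the polynomial $P$ from the proof of Theorem~\ref{thm:A}. Let $P_0\in\bQ[t]$ be the factor of $P$ whose roots are the Weil $d$-numbers among the roots of $P$. The image of $P_0(c)$ has only positive slopes at all closed points of $S$, and therefore at the generic point. Thus $P_0(f^*)$ kills $H^n_{\et}(X,\bQ_p)$.
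\end{proof}

\section{Proof of Corollaries~\ref{cor:A} and~\ref{cor:B}}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
By Lemmas~\ref{lem:T} and~\ref{lem:M}, pullback defines a right action of $\Bir(X)$ on each of the two spaces. Birational maps are separable of degree one, and Weil $1$-numbers are roots of unity by Kronecker's theorem. So every element acts with finite order, by Theorem~\ref{thm:B}. Only finitely many roots of unity have bounded degree over $\bQ_\ell$ or $\bQ_p$, so these orders are bounded. By Burnside's theorem, a linear group of finite exponent in characteristic zero is finite.

Suppose that $g\in\Bir(X)$ fixes every element of $H^0(X,\omega_X)$, and put $M=M(\bk(X))$. The trace attached to $g$ in Lemma~\ref{lem:forms} is the inverse of $g^*$. Its dual is the identity on $\Can(\bk(X))$, so $g^*$ is the identity on $M/VM$.

Write $M=M^0\oplus M'$, where $\varphi$ is bijective on $M^0$ and topologically nilpotent on $M'$. This decomposition is stable under $V$ and $g^*$, and $VM^0=pM^0$. So $g^*$ is an automorphism of $M^0$ of finite order which is congruent to the identity modulo $p$. For $p>2$, such an automorphism of a free $W$-module of finite rank is the identity. As $M^0_\bQ=H^n_{\et}(X,\bQ_p)\otimes W[1/p]$, the second assertion follows.
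\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
(1) On $H^n_{\ord}(X,\bQ_\ell)$ we have $(f^m)^*=(f^*)^m$. After extension of scalars by $\iota$, Theorem~\ref{thm:B} shows that $f^*$ is diagonalizable with all eigenvalues of modulus $\lambda_n(f)^{1/2}$.

(2) An ordinary Weil $q^n$-number $\alpha$ is not real, since otherwise $\alpha^2=q^n$. Let $A(t)$ be the characteristic polynomial of $f^*$ on the sum of the generalized eigenspaces of $\Frob$ with $\operatorname{Im}\iota(\alpha)>0$. The cup product puts this subspace in duality with the sum of the remaining ones. By \eqref{eq:cup}, whose proof applies to any $K$, the eigenvalues of $f^*$ on the latter are the numbers $d/\gamma=\overline\gamma$, where $\gamma$ runs over the roots of $A$.

(3) By Xie's theorem \cite[Corollary~1.5]{Xie}, if $\lambda_k(f)=a^k$ for all $k$, then all eigenvalues of $f^*$ on $H^n_{\et}(X,\bQ_\ell)$ are algebraic integers whose conjugates have modulus $a^{n/2}$. By specialization and Theorem~\ref{thm:facts}(c), the eigenvalues on crystalline cohomology are the same. Semisimplicity is Theorem~\ref{thm:A}. When $a=1$, the eigenvalues are roots of unity, so $f^*$ has finite order on $H^n(X,W\cO_X)_\bQ$.
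\end{proof}

\begin{thebibliography}{BBE07}

\bibitem[Abe18]{Abe} T.~Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. \textbf{31} (2018), 921--1057.

\bibitem[B\u{a}d01]{Badescu} L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BBE07]{BBE} P.~Berthelot, S.~Bloch and H.~Esnault, \emph{On Witt vector cohomology for singular varieties}, Compos. Math. \textbf{143} (2007), 363--392.

\bibitem[CR12]{CR} A.~Chatzistamatiou and K.~R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. \textbf{17} (2012), 663--781.

\bibitem[Del80]{Deligne} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[dJ96]{dJ} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

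\bibitem[ELS93]{ELS} J.-Y. \'Etesse and B.~Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents. I}, Math. Ann. \textbf{296} (1993), 557--576.

\bibitem[ES13]{ES} H.~Esnault and V.~Srinivas, \emph{Algebraic versus topological entropy for surfaces over finite fields}, Osaka J. Math. \textbf{50} (2013), 827--846.

\bibitem[GM87]{GM} H.~Gillet and W.~Messing, \emph{Cycle classes and Riemann--Roch for crystalline cohomology}, Duke Math. J. \textbf{55} (1987), 501--538.

\bibitem[HT21]{HT} F.~Hu and T.~T. Truong, \emph{A dynamical approach to generalized Weil's Riemann hypothesis and semisimplicity}, arXiv:2102.04405.

\bibitem[Hu19]{Hu} F.~Hu, \emph{Eigenvalues and dynamical degrees of self-maps on abelian varieties}, arXiv:1909.12296.

\bibitem[Hu25]{Hu25} F.~Hu, \emph{Parity and symmetry of polarized endomorphisms on cohomology}, arXiv:2511.17109.

\bibitem[Ill79]{Illusie} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

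\bibitem[Kat79]{Katz} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[Ked06]{Kedlaya} K.~Kedlaya, \emph{Fourier transforms and $p$-adic `Weil II'}, Compos. Math. \textbf{142} (2006), 1426--1450.

\bibitem[KM74]{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem[Lip84]{Lipman} J.~Lipman, \emph{Dualizing sheaves, differentials and residues on algebraic varieties}, Ast\'erisque \textbf{117} (1984).

\bibitem[Ser60]{Serre} J.-P. Serre, \emph{Analogues k\"ahl\'eriens de certaines conjectures de Weil}, Ann. of Math. (2) \textbf{71} (1960), 392--394.

\bibitem[Tru16]{Truong} T.~T. Truong, \emph{Relations between dynamical degrees, Weil's Riemann hypothesis and the standard conjectures}, arXiv:1611.01124.

\bibitem[Uen75]{Ueno} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

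\bibitem[Xie24]{Xie} J.~Xie, \emph{Numerical spectrums control cohomological spectrums}, arXiv:2412.01216.

\end{thebibliography}

\end{document}
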